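\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathsf{E}}
\renewcommand\P{\mathsf{P}}
\newcommand\Id{\mathrm{Id}}

\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{lemmaB}{Lemma B}
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator\tr{tr}

\title{On the number of rows in a matrix with the restricted isometry property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

A real $m\times N$ matrix $\Phi$ has the restricted isometry property of order
$s$ with constant $\delta$ (see~\cite{CT05}) if
\begin{equation}
    \label{rip}
    (1-\delta)|x|^2\le|\Phi x|^2\le(1+\delta)|x|^2
\end{equation}
for all $x\in\R^N$ with at most $s$ nonzero coordinates; $|\cdot|$ is the
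Euclidean norm. We look for $m(N,s,\delta)$, the least number of rows in such a
matrix. This is a problem on low-rank approximation of the identity. Indeed,
$\Phi^T\Phi$ has rank at most $m$, and~\eqref{rip} says that the principal
$s\times s$ submatrices of $\Phi^T\Phi-\Id$ have operator norm at most $\delta$.
Below $c,C,\ldots$ are positive absolute constants and logarithms are natural.

Gaussian matrices give the classical estimate
\begin{equation}
    \label{gauss}
    m(N,s,\delta)\le C\delta^{-2}s\log(eN/s),\quad 0<\delta<1,
\end{equation}
see~\cite{BDDW08}, \cite[Ch.~9]{FR13}. Each of the factors $\delta^{-2}$ and
$\log(eN/s)$ is known to be necessary on its own: for $s\ge2$ and $\delta\le1/3$
one has $m\ge c\min\{N,s/\delta^2\}$ and $m\ge cs\log(eN/s)$,
see~\cite[Theorem~6.8, Corollary~10.8]{FR13}. The lower bounds for sparse
recovery in~\cite{NNW14} allow one to put essentially $\delta^{-1}$, but not
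$\delta^{-2}$, in front of the second expression. For $s=2$ Alon~\cite{A09}
obtained the product of the two factors divided by $\log(1/\delta)$; see
also~\cite{Gl86}.

Is~\eqref{gauss} of the right order, or can some matrices do better than the
Gaussian ones? The corresponding question for the Johnson--Lindenstrauss lemma
was answered by Larsen and Nelson~\cite{LN17}. For restricted isometries it has,
as far as we know, remained open. We show that~\eqref{gauss} is optimal
whenever $s\ge\log(1/\delta)$ and it improves on the trivial bound $m\le N$.
The threshold $\log(1/\delta)$ has the right order.

The approach resembles that of Malykhin's note~\cite{M24}. There an approximation of the
identity is studied through the distribution of its elements, and this
distribution is controlled by watching all the rows on a small set of columns. In~\cite{M24}
the columns are contact points of the minimal ellipsoid, and the outcome is that
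low rank forces many large elements. We take random columns instead and find
that~\eqref{rip} leaves room for only few large elements, fewer than low rank
requires. Restrictions on the pattern of large elements in $\Phi^T\Phi$ were also
used, for another purpose, by Gamarnik~\cite{Ga20}. Our main result needs neither
symmetry nor positive definiteness.

\begin{theorem}
    Let $1\le k\le N$, $0<\delta\le1/3$ and $L:=\log(eN/k)$. Suppose that a real
    $N\times N$ matrix $A$ has rank $n\le N/2$, and that all $k\times k$ submatrices
    of $A-\Id$ have operator norm at most $\delta$. Then
    $$
    n\ge c\,\frac{k}{\delta^2}\,
    \min\Bigl\{L,\;k+\frac{kL}{\log(1/\delta)}\Bigr\}.
    $$
\end{theorem}

For $k=1$ this is Alon's bound. To pass to restricted isometries, take
$A=\Phi^T\Phi$ and $k=\lfloor s/2\rfloor\ge s/3$, where $s\ge2$. Every $k\times k$
submatrix lies in a principal $s\times s$ submatrix, so the Theorem applies
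as soon as $m\le N/2$.

\begin{corollary}
    If $0<\delta\le1/3$ and $\log(1/\delta)\le s\le N$, then
    $$
    m(N,s,\delta)\asymp\min\{N,\;\delta^{-2}s\log(eN/s)\}.
    $$
\end{corollary}
The upper bound is given by~\eqref{gauss} or by $\Phi=\Id$. The lower bound
extends to complex matrices, since their real and imaginary parts form a real
matrix with $2m$ rows.

\begin{corollary}
    If $2m\le N\le m^K$ and $2\le s\le N$, then the least constant $\delta$
    in~\eqref{rip} over all $m\times N$ matrices is
    $$
    \min\Bigl\{1,\;\frac{s}{\sqrt m},\;\sqrt{\frac{s\log(eN/s)}{m}}\Bigr\},
    $$
    up to factors that depend only on $K$.
\end{corollary}
The lower bound is contained in the Theorem. The first term is attained by
$\Phi=0$ and the third by Gaussian matrices. For the second we use DeVore's
construction~\cite{D07}: for a prime $q$ and an integer $0<t<q$ there is a
$q^2\times q^{t+1}$ matrix satisfying~\eqref{rip} with $\delta=(s-1)t/q$. Take
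$\sqrt m/2\le q\le\sqrt m$ and $t=\lceil4K\rceil$; if $m$ is bounded in terms of
$K$, then $\Phi=0$ suffices.

With $t=2$ the same construction gives $m(N,s,\delta)\le Cs^2/\delta^2$ for
$N=\lfloor\delta^{-3}\rfloor$. So Corollary~1 fails for $s=o(\log(1/\delta))$. We
do not determine $m(N,s,\delta)$ when $s$ is this small and $N$ is
superpolynomial in $1/\delta$. For $s=2$ that case is the well-known open problem on the
number of almost orthogonal unit vectors.

The proof relies on two standard facts.

\begin{lemmaA}[cf.~\cite{A09}]
    Let $u^1,\ldots,u^M$ be vectors of an $n$-dimensional real space $V$, let
    $P_1,\ldots,P_M$ be homogeneous polynomials of degree $p$ on $V$, and put
    $B_{i,j}:=P_j(u^i)$. Then
    $$
    (\tr B)^2\le\binom{n+p-1}{p}\sum_{i,j=1}^M B_{i,j}^2.
    $$
\end{lemmaA}
The binomial coefficient is the dimension of the space of such polynomials, so it
bounds the rank of $B$. Since $|\tr B|$ is at most the sum of the singular values
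of $B$, it remains to apply the Cauchy--Schwarz inequality.

\begin{lemmaB}
    Let $\xi_1,\ldots,\xi_k$ be independent, identically distributed symmetric
    random variables with $|\xi_t|\le1$, and let $S_t:=\xi_1+\ldots+\xi_t$. If
    $L\ge1$ and $\P(|S_k|>50)\le e^{-L}/2$, then
    $$
    \E\cosh(L\xi_1/102)\le e^{2L/k}.
    $$
\end{lemmaB}
This is the usual Kahane--Hoffmann-J{\o}rgensen argument~\cite[Ch.~6]{LT91}; we
repeat it. Put $S^*:=\max_t|S_t|$. By L\'evy's inequality,
$\P(S^*>50)\le2\P(|S_k|>50)\le e^{-L}$. When $|S_t|$ first exceeds $51r$, it is at
most $51r+1$. To exceed $51(r+1)$, the remaining independent steps must move the
sum by more than $50$. By induction, $\P(S^*>51r)\le e^{-rL}$ for
$r=0,1,2,\ldots$. Hence
$$
\bigl(\E\cosh(L\xi_1/102)\bigr)^k=\E e^{LS_k/102}
\le\sum_{r\ge0}e^{(r+1)L/2}e^{-rL}\le3e^{L/2}\le e^{2L}.
$$

We turn to the Theorem.
\begin{proof}
    Put $H:=A-\Id$; note that $|H_{i,j}|\le\delta$ for all $i,j$. We first bound
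    the distribution of elements in a typical row of $H$.

    Choose columns $j_1,\ldots,j_k$ uniformly from $\{1,\ldots,N\}$ and uniform
    signs $\sigma_1,\ldots,\sigma_k$, all independently. Let
    $x:=\sum_{t=1}^k\sigma_te_{j_t}$, where $e_j$ are the coordinate vectors. We
    have $|x|^2\le k+Z$, where $Z$ is the number of ordered pairs $t\ne t'$ with
    $j_t=j_{t'}$. Since $\E Z\le k^2/N$, Markov's inequality gives
    $$
    \P(|x|^2>51k)\le\frac{k}{50N}.
    $$
    Suppose that $|x|^2\le51k$, and let $r$ be the number of rows $i$ with
    $|(Hx)_i|>50\delta$. The vector $x$ has at most $k$ nonzero coordinates, so
    any $k$ coordinates of $Hx$ have sum of squares at most $51k\delta^2$. Thus
    $2500\min\{r,k\}\le51k$, which means that $r\le51k/2500$. Therefore
    $$
    \frac1N\sum_{i=1}^N\P(|(Hx)_i|>50\delta)
    \le\Bigl(\frac1{50}+\frac{51}{2500}\Bigr)\frac kN
    \le\frac{k}{8eN}=\frac{e^{-L}}8.
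    $$
    Let $I$ be the set of rows for which the probability on the left is at most
    $e^{-L}/2$. Then $|I|\ge3N/4$.

    For a fixed row $i$, the quantity $(Hx)_i/\delta$ is the sum of the variables
    $\xi_t=\sigma_tH_{i,j_t}/\delta$. They are independent, identically
    distributed, symmetric and bounded by one. Lemma~B yields
    \begin{equation}
        \label{cosh}
        \frac1N\sum_{j=1}^N\cosh\Bigl(\frac{LH_{i,j}}{102\,\delta}\Bigr)
        \le e^{2L/k},\quad i\in I.
    \end{equation}
    So in these rows the proportion of elements with $|H_{i,j}|>\gamma$ decays
    exponentially in $L\gamma/\delta$.

    We convert~\eqref{cosh} into a bound for the moments
    $$
    \mu_p:=\max_{i\in I}\Bigl(\frac1N\sum_{j=1}^NH_{i,j}^{2p}\Bigr)^{1/(2p)},
    \quad p=1,2,\ldots,
    $$
    which are nondecreasing in $p$. As $\cosh y-1\ge y^{2p}/(2p)!$, we have
    $$
    \mu_p^{2p}\le(2p)!\,\Bigl(\frac{102\,\delta}{L}\Bigr)^{2p}\,(e^{2L/k}-1).
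    $$
    If $k\ge L$, take $p=1$ and use $e^{2L/k}-1\le7L/k$. If $k<L$, take
    $p=\lceil L/k\rceil\le2L/k$ and use $(2p)!\le(2p)^{2p}$ and
    $e^{2L/k}\le e^{2p}$; this gives $\mu_p\le408e\,\delta/k$. With $C_1:=1200$
    we obtain
    \begin{equation}
        \label{upper}
        \mu_1\le\frac{C_1\delta}{\sqrt{kL}}\quad\mbox{if $k\ge L$};\qquad
        \mu_p\le\frac{C_1\delta}{k}\quad\mbox{if $k<L$ and $p\le L/k$}.
    \end{equation}

    Next we bound the same moments from below. Put $R_p:=\binom{n+p-1}{p}$. Apply
    Lemma~A in the row space of $A$, with $i,j\in I$. Let $u^i$ be the $i$-th row
    divided by $A_{i,i}$, and let $P_j(u):=u_j^p$. Since $A_{i,i}\ge2/3$, we have
    $B_{i,i}=1$ and $|B_{i,j}|\le(3/2)^p|H_{i,j}|^p$ for $i\ne j$. Hence
    $$
    \frac{3N}4\le|I|\le R_p\bigl(1+N(3\mu_p/2)^{2p}\bigr).
    $$
    If $R_p\le N/2$, then $R_p(3\mu_p/2)^{2p}\ge1/4$, and so
    \begin{equation}
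        \label{lower}
        R_p\,(3\mu_p)^{2p}\ge1.
    \end{equation}

    We have $R_1=n\le N/2$. Thus~\eqref{upper} and~\eqref{lower} with $p=1$ give
    \begin{equation}
        \label{first}
        n\ge\frac{k\min\{L,k\}}{9C_1^2\delta^2}.
    \end{equation}
    Let $D:=\max\{k,\log(1/\delta)\}$. We claim that also
    \begin{equation}
        \label{second}
        n\ge c_1\frac{k^2L}{D\delta^2}
        =c_1\frac{k}{\delta^2}\min\Bigl\{L,\frac{kL}{\log(1/\delta)}\Bigr\}.
    \end{equation}
    Together, \eqref{first} and~\eqref{second} imply the Theorem.

    If $L\le12D$, then $\min\{L,k\}\ge kL/(12D)$ and~\eqref{second} follows
    from~\eqref{first}. Let $L>12D$, so that in particular $k<L$, and put
    $p:=\lfloor L/(12D)\rfloor$. Then $p\ge1$ and $L/(24D)\le p\le L/k$. It is
    enough to prove that $n\ge c_2pk^2/\delta^2$, so we may assume that
    $n<pk^2/\delta^2$.

    The columns of $A$ span an $n$-dimensional subspace of $\ell_\infty^N$. Their
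    norms are at most $4/3$ and their mutual distances are at least $1/3$.
    Comparison of volumes gives $N\le9^n$. Hence $L\le4n$ and $p\le n$, so
    $R_p\le(2en/p)^p$. Using $D\ge1$, we get
    $$
    \log R_p\le p\log(2ek^2/\delta^2)\le6pD\le L/2.
    $$
    Since $N\ge e^{L-1}\ge e^{11}$, it follows that $R_p\le\sqrt{eN}\le N/2$. Now
    \eqref{lower} applies, and together with~\eqref{upper} it gives
    $$
    \frac{2en}{p}\Bigl(\frac{3C_1\delta}{k}\Bigr)^2\ge1.
    $$
    This is the required bound, with $c_2=(18eC_1^2)^{-1}$.
\end{proof}

We close with a nonlinear variant of the problem, where our estimate is less
precise. Let $\eps\le1/7$ and $M:=\lfloor N/k\rfloor\ge\eps^{-2}$. Suppose that an
$n$-dimensional subspace $V\subset\R^N$ contains, for each $k$-element set $S$, a
vector $u^S$ with $\|u^S-\mathbf 1_S\|_\infty\le\eps$. Then
\begin{equation}
    \label{nonlinear}
    n\ge c\,\frac{k\log(N/k)}{\eps^2\log(1/\eps)}.
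\end{equation}
To see this, fix $k$ disjoint blocks of $M$ coordinates, and let $S,T$ run over the
$M^k$ sets that consist of one element from each block. Put
$p:=\lfloor\log M/(2\log(1/\eps))\rfloor\ge1$, so that $M\eps^{2p}\ge1$. Apply
Lemma~A to the vectors $u^S$ and the polynomials $P_T(u):=\prod_{j\in T}u_j^p$ of
degree $kp$. The trace of $B$ is at least $M^k(1-\eps)^{kp}$, and the sum of squares
in each row is at most
$$
\bigl((1+\eps)^{2p}+M\eps^{2p}\bigr)^k\le\bigl(2M\eps^{2p}(1+\eps)^{2p}\bigr)^k.
$$
Hence $\binom{n+kp-1}{kp}\ge(8\eps^2)^{-kp}$. It follows that
$e(1+n/(kp))\ge(8\eps^2)^{-1}$ and $n\ge kp/(16e\eps^2)$, which
proves~\eqref{nonlinear}.

Such subspaces arise in two problems. The first is recovery of every $z\in\R^N$ from
$\Phi z$ with $\ell_1$-error at most $1+\eps$ times the error of the best $k$-term
approximation. In this case $\sum_{j\in S}|z_j|\le\eps\|z\|_1$ for $z\in\ker\Phi$ and
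$|S|=k$, so by duality the row space of $\Phi$ can serve as $V$. The second is storage
of $k$-element sets in $b$ bits, so that membership is decided with error $\eps$ by
reading one randomly chosen bit. The probabilities of the answer ``yes'' are affine
functions of the stored string, which gives $V$ with $n\le b+1$. In both problems
$O(\eps^{-2}k\log N)$ measurements or bits suffice. The lower bounds in~\cite{NNW14}
and~\cite{BMRV02}, respectively, have only the first power of $1/\eps$ in front of the
logarithm. For $N\ge(k/\eps)^3$, inequality~\eqref{nonlinear} closes both gaps up to the
factor $\log(1/\eps)$. We do not know whether this factor can be removed for
$k\ge\log(1/\eps)$, as it can in the Theorem.

\end{document}
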